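# A Smoothed Analysis of Algorithms and Heuristics for the Diameter, the Radius and the Eccentricities of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** No truly subquadratic algorithm is known for the diameter or the radius of a sparse graph, yet a few breadth-first searches usually find both in real networks. Borassi, Crescenzi and Trevisan explained this for power law random graphs. We show that neither a power law nor an underlying random model is needed: a little noise is enough.

Take any connected sparse graph, delete an arbitrarily small constant fraction of its edges at random, and insert a comparable number of random edges. We prove that, asymptotically almost surely, only polylogarithmically many vertices of the giant component are farthest from some vertex, and that they can be located by a local test. Consequently, the exact eccentricities of all vertices, and with them the diameter and the radius, can be computed in near-linear time.

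The same analysis applies to known heuristics. The 2-Sweep has additive error $O(\log\log n)$, the radius is certified in near-linear time, and the diameter is certified in truly subquadratic time. With deletions alone, or insertions alone, the diameter remains as hard as Orthogonal Vectors.

## 1 Introduction.

The *eccentricity* $\mathrm{ecc}(v)$ of a vertex is its largest finite distance to another vertex. The *diameter* and the *radius* of a connected graph are its largest and smallest eccentricity. A breadth-first search (BFS) from every vertex computes them in time $O(mn)$. On sparse graphs, a polynomial improvement would refute the Orthogonal Vectors conjecture in the case of the diameter [17], and the Hitting Set conjecture in the case of the radius [1]. Nevertheless, heuristics that run very few BFSes work extremely well on real networks [4, 15, 19].

Borassi, Crescenzi and Trevisan [5] analyzed these heuristics under four axioms, which they proved for several models of power law random graphs. This leaves open how much of the phenomenon is due to those models. Real networks have clusters, geometry and planned components, and the models have none of these. We therefore let an adversary design the whole graph, and then add a little noise, in the manner of smoothed analysis [18].

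**Definition.** Fix constants $0<p<1$, $q>p/(1-p)$ and $d\ge1$. A *base graph* is a connected, undirected, unweighted graph $G$ on $n$ vertices, at least $n/d$ of which have degree at most $d$. Its *perturbation* $H$ is obtained by deleting each edge with probability $p$, and then inserting each pair of vertices with probability $q/n$, all independently.

Every connected graph with $O(n)$ edges is a base graph for a suitable $d$, and there is no bound on the maximum degree. The noise can be as weak as we like: for instance, $q=2p$ is allowed for every $p<1/2$. The lower bound on $q$ ensures that the graph does not fall apart.

Algorithms see only $H$, and $m$ is its number of edges. Constants depend only on $p,q,d$. An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to 1 as $n\to\infty$, uniformly over base graphs. A vertex $u$ is an *antipode* if $\mathrm{dist}(v,u)=\mathrm{ecc}(v)$ for some $v$.

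**Theorem 1.1.** *There is a constant $C$ such that the following hold a.a.s.*

1. *$H$ has a component $\Gamma$ of linear size, and every other component has at most $\log^9n$ vertices.*
2. *$\Gamma$ contains at most $\log^Cn$ antipodes.*
3. *A deterministic algorithm outputs the exact eccentricity of every vertex of $H$ in time $O(m\log^Cn)$.*

The structure behind this theorem also governs the existing heuristics.

**Theorem 1.2.** *Let $D$ be the diameter of $\Gamma$, and let $s$ be a uniformly random vertex of $\Gamma$. There are constants $C,\varepsilon>0$ such that the following hold a.a.s.*

1. *$D=\Omega(\log n)$, and the 2-Sweep started at $s$ returns at least $D-O(\log\log n)$.*
2. *One of the $\log^Cn$ vertices farthest from $s$ has eccentricity $D$.*
3. *The radius algorithm of [10] halts on $\Gamma$ after at most $\log^Cn$ BFSes.*
4. *The diameter algorithm of Takes and Kosters [19] halts on $\Gamma$ after $O(n^{1-\varepsilon})$ BFSes.*

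| Parameter | Power law graphs, exponent $\beta>2$ [5] | Any base graph plus noise |
|---|---|---|
| Diameter by 2-Sweep | relative error $o(1)$ | additive error $O(\log\log n)$ |
| All eccentricities | $n^{o(1)}$ BFSes | $\log^{O(1)}n$ BFSes |
| Radius, certified | $n^{o(1)}$ BFSes | $\log^{O(1)}n$ BFSes |
| Diameter, certified | $n^{o(1)}$ BFSes if $\beta<3$, $n^{1-\Omega(1)}$ if $\beta>3$ | $n^{1-\Omega(1)}$ BFSes |

*Table 1: the two settings. "Certified" means correct on every input, with the running time holding a.a.s.*

**Finding and certifying.** The algorithms in parts 3 and 4 of Theorem 1.2 never err. The near-linear algorithm for all eccentricities always outputs valid lower bounds, and these are exact a.a.s., but it does not check that they are. The analysis of [5] makes the same distinction.

**Scope.** As always in smoothed analysis, the quantities computed are those of the perturbed input. The constants $C$ and $1/\varepsilon$ grow as the noise decreases, and we have not optimized them. The distributions of [5] are not special cases of ours, although any connected sparse graph drawn from them can serve as a base graph.

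### 1.1 Related Work.

For arbitrary sparse graphs, the known truly subquadratic algorithms only approximate the diameter [6, 13, 17], and there are conditional lower bounds for every ratio below 2 [8]. Exact subquadratic algorithms exist for structured classes, such as minor-free graphs [11]. Bläsius and Fischbeck [2] test experimentally how well random models predict the behavior of graph heuristics.

The closest works are [5] and [10]. From [5] we take the plan of isolating a few properties of neighborhood growth and then analyzing algorithms deterministically. Dragan, Ducoffe, Habib and Viennot [10] bound running times by the size of certificates and by the number of antipodes, and they observe that these are small in practice. Theorem 1.1 proves that the number of antipodes is small in every perturbed graph.

In random graphs, it is known that the diameter is attained by vertices whose neighborhoods stay small for a long time, and that such neighborhoods resemble a branching process conditioned to die out [12, 16]. Our Lemma A.5 is a version of this duality that survives an arbitrary base graph.

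Random edges added to a fixed graph were studied in [3, 20]. Krivelevich, Reichman and Samotij [14] proved that they give any connected graph logarithmic diameter, and we borrow their idea of cutting the graph into small connected pieces. Edge perturbations have also been used in the smoothed analysis of distributed algorithms [7, 9]. We know of no earlier smoothed analysis of computing the diameter, the radius or the eccentricities.

### 1.2 Structure of the Paper.

Section 2 states the properties, and Section 3 outlines why they hold. Sections 4–7 deduce Theorems 1.1 and 1.2. Section 8 shows that the hypotheses are needed, and Section 9 concludes. Appendix A contains the full proof of the properties.

## 2 Four Properties of Perturbed Graphs.

Let $S_i(u)$ and $B_i(u)$ be the sets of vertices at distance exactly $i$ and at most $i$ from $u$ in $H$. Define
$$h(u)=\min\{i:|S_i(u)|\ge\log^3n\},\qquad f(v)=\min\{i:|B_i(v)|\ge n/\log n\},$$
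where $\min\emptyset=\infty$. The *delay* $h(u)$ is a local quantity. The *reach* $f(v)$ is a global one, and it depends on the adversary in ways that we never need to understand.

The properties concern the vertices of $\Gamma$, for which $h$ and $f$ are finite. They involve a constant $C$ and two integers $L=\Theta(\log n)$ and $\lambda=O(\log\log n)$.

**Property 1.** *For all $u,v$, $\mathrm{dist}(u,v)\le f(v)+h(u)+1$.*

**Property 2.** *For all $v$, $\mathrm{ecc}(v)\ge f(v)+L+1$.*

**Property 3.** *No vertex has delay above $L+\lambda$, and at most $n/\log n$ vertices have delay above $\lambda$. For each integer $0\le t\le L-2$, at most $C^t\log^Cn$ vertices have delay at least $L-t$.*

**Property 4.** *For each fixed $\gamma>0$ there is $\varepsilon>0$ such that all but $n^{1-\varepsilon}$ vertices have at least $n^\varepsilon$ vertices within distance $\gamma\log n$.*

The same $f(v)$ appears in Properties 1 and 2, and it will cancel.

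## 3 Why the Properties Hold: Overview.

**Theorem 3.1.** *A.a.s., $H$ has a component $\Gamma$ of linear size that satisfies Properties 1–4, and every other component has at most $\log^9n$ vertices.*

Property 1 holds because $\log^3n$ vertices are very likely to send an inserted edge into a given set of $n/\log n$ vertices. Property 4 holds because inserted edges make neighborhoods grow exponentially.

The main point is that Properties 2 and 3 hold with the *same* $L$. An adversary can create many slowly growing neighborhoods, and can place them so as to hide a distant pair. However, we show that a neighborhood which stays small for $t$ steps could instead have been cut off completely at depth $t$, at only a polylogarithmic cost in expected number. So if many vertices have delay $t$, then $H$ has many small components of depth $t$.

A single inserted edge attaches such a component at a uniformly random place, which the adversary does not control. Hence every vertex $v$ sees one of them attached beyond its reach. We choose $L$ as the depth at which the expected number of small components drops to a polylogarithm.

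From here to the end of Section 7, we assume the conclusion of Theorem 3.1.

## 4 Eccentricities and Antipodes.

**Lemma 4.1.** *Every antipode in $\Gamma$ has delay at least $L$. Moreover, $f(v)+L+1\le\mathrm{ecc}(v)\le f(v)+L+\lambda+1$ for each $v\in\Gamma$.*

*Proof.* If $u$ is farthest from $v$, Properties 1 and 2 give
$$f(v)+L+1\le\mathrm{dist}(v,u)\le f(v)+h(u)+1.$$
So $h(u)\ge L$. By Property 3, also $h(u)\le L+\lambda$. ∎

*Proof of Theorem 1.1.* Part 1 is contained in Theorem 3.1. Part 2 follows from Lemma 4.1 and Property 3 with $t=0$. For part 3, use the following algorithm.

1. In all components but the largest, run a BFS from every vertex.
2. In the largest component, compute the delay of every vertex by a truncated BFS.
3. Let $X$ consist of the $\lceil\log^Cn\rceil$ vertices of largest delay. Run a BFS from each of them, and output $\max_{x\in X}\mathrm{dist}(v,x)$ for each $v$.

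The set $X$ contains every vertex of delay at least $L$, hence every antipode of $\Gamma$. So the output is exact.

Step 1 takes time $O(m\log^9n)$. A truncated BFS builds $O(\log n)$ layers and stops as soon as one has $\log^3n$ vertices, so it scans $O(\log^6n)$ edges per layer. The total time is $m\log^{O(1)}n$. ∎

If $p,q,d$ are unknown, any choice of $|X|$ that grows faster than every power of $\log n$ works.

The next lemma describes what a BFS from a typical vertex sees.

**Lemma 4.2.** *Let $s\in\Gamma$ have delay at most $\lambda$.*

1. *For each $z\in\Gamma$, $\mathrm{ecc}(z)\ge\mathrm{dist}(s,z)+L-\lambda$.*
2. *For each integer $0\le t\le L-\lambda-2$, at most $C^{t+\lambda}\log^Cn$ vertices $z\in\Gamma$ satisfy $\mathrm{dist}(s,z)\ge D-L-t$.*

*Proof.* By Properties 1 and 2, $\mathrm{dist}(s,z)\le f(z)+\lambda+1\le\mathrm{ecc}(z)-L+\lambda$. This proves part 1, and shows that $\mathrm{ecc}(s)\le D-L+\lambda$. Using the two properties again,
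$$\mathrm{dist}(s,z)\le f(s)+h(z)+1\le\mathrm{ecc}(s)-L+h(z)\le D-2L+\lambda+h(z).$$
So the vertices in part 2 have delay at least $L-t-\lambda$, and Property 3 applies. ∎

**Lemma 4.3.** *Let $z\in\Gamma$ satisfy $\mathrm{ecc}(z)\ge D-r$. All but at most $2n/\log n$ vertices $s\in\Gamma$ have delay at most $\lambda$ and satisfy $\mathrm{dist}(s,z)\ge D-L-(r+\lambda+1)$.*

*Proof.* Lemma 4.1 gives $f(z)\ge D-L-(r+\lambda+1)$. Fewer than $n/\log n$ vertices are at distance less than $f(z)$ from $z$, and at most $n/\log n$ have delay above $\lambda$. ∎

## 5 The 2-Sweep and Multi-Sweep Heuristics.

The 2-Sweep [15] returns the eccentricity of a vertex farthest from $s$. Its multi-sweep version returns the largest eccentricity among the $k$ vertices farthest from $s$.

*Proof of Theorem 1.2, parts 1 and 2.* Property 2 gives $D>L=\Omega(\log n)$. Fix a vertex $z$ of eccentricity $D$. By Lemma 4.3 with $r=0$, with probability $1-O(1/\log n)$ the vertex $s$ has delay at most $\lambda$ and
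$$\mathrm{dist}(s,z)\ge D-L-\lambda-1.$$
A vertex farthest from $s$ is at least this far. By Lemma 4.2(1), its eccentricity is at least $D-2\lambda-1$.

By Lemma 4.2(2), at most $C^{2\lambda+1}\log^Cn=\log^{O(1)}n$ vertices are at least as far from $s$ as $z$ is. So the multi-sweep reaches $z$, however ties are broken. ∎

## 6 The Radius Algorithm.

The algorithm of [10] maintains a set $X$, initially empty, and the lower bounds $\max_{x\in X}\mathrm{dist}(v,x)\le\mathrm{ecc}(v)$. It runs a BFS from a vertex $v$ with smallest lower bound. If the bound of $v$ is tight, then $\mathrm{ecc}(v)$ is the radius. Otherwise it adds to $X$ a vertex farthest from $v$, runs a BFS from that vertex, and repeats.

*Proof of Theorem 1.2, part 3.* As observed in [10], every round but the last adds a new antipode to $X$. Theorem 1.1 bounds the number of antipodes. ∎

## 7 The Exact Diameter Algorithm.

The algorithm of [19] maintains the upper bounds
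$$U(v)=\min_x\big(\mathrm{ecc}(x)+\mathrm{dist}(x,v)\big),$$
where $x$ ranges over the sources processed so far. It stops when no $U(v)$ exceeds the largest eccentricity found. In every second step, it processes a vertex maximizing $U$. Our proof uses nothing else, so it applies to any algorithm that makes this choice once every $O(1)$ steps.

*Proof of Theorem 1.2, part 4.* Let $r=\lceil2\gamma\log n\rceil$, where $\gamma$ is a small constant, and let $Q=\{z\in\Gamma:\mathrm{ecc}(z)\ge D-r\}$. By Lemma 4.3 and averaging, some $s$ of delay at most $\lambda$ satisfies $\mathrm{dist}(s,z)\ge D-L-(r+\lambda+1)$ for at least half of the vertices $z\in Q$. For small enough $\gamma$, Lemma 4.2(2) gives
$$|Q|\le2C^{r+2\lambda+1}\log^Cn\le\sqrt n.$$

Let $v_1,v_2,\dots$ be the vertices chosen as maximizers of $U$. They are distinct, since a processed vertex has $U(v)=\mathrm{ecc}(v)$. Since $\max U\ge D$ at all times, we have $\mathrm{ecc}(v_i)+\mathrm{dist}(v_i,v_j)\ge D$ for $i<j$.

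Thus the $v_i$ outside $Q$ are at distance more than $r$ from each other, and their balls of radius $\gamma\log n$ are disjoint. By Property 4, there are at most $2n^{1-\varepsilon}$ of them. ∎

## 8 Necessity of the Hypotheses.

Orthogonal Vectors asks whether there is an orthogonal pair between two sets of $N$ Boolean vectors of dimension $N^{o(1)}$.

**Proposition 8.1.** *Suppose that the diameter of the largest component of $H$ can be computed in time $O(n^{2-\varepsilon})$, with success probability $2/3$ for every $G$, in one of these settings:*

1. *$p=0$, and $G$ is connected with $O(n)$ edges;*
2. *$q=0$, and $G$ is connected with $O(n)$ edges;*
3. *$p,q>0$, and $G$ is connected with $n^{1+o(1)}$ edges.*

*Then Orthogonal Vectors has a randomized $N^{2-\varepsilon+o(1)}$-time algorithm.*

*Proof.* We start from the standard construction, as in [17]. Join each vector to the coordinates where it is 1. Add adjacent vertices $x,y$, both joined to all coordinates. Join $x$ to the first set of vectors and $y$ to the second. Orthogonal pairs are at distance 3, and all other pairs are at distance at most 2.

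*Setting 1.* Add as many new vertices as there are edges, each adjacent to $x$ and $y$. Insertions do not increase distances. Two vertices of degree $n^{o(1)}$ at distance 3 get closer with probability $n^{-1+o(1)}$.

*Setting 3.* Replace each vertex by a clique of size $\lceil\log^2N\rceil$, and each edge by a complete bipartite graph. A.a.s., after the deletions, vertices whose cliques were at distance $k$ are at distance at most $\max(k,2)$, by a union bound over pairs of vertices and intermediate cliques. Insertions are handled as before.

*Setting 2.* First attach a pendant vertex to each vector. The diameter becomes 5 if there is an orthogonal pair, and 4 otherwise. Replace vertices by cliques as in setting 3. Finally, attach as many leaves as there are edges to one vertex in the clique of $x$. A.a.s., the surviving leaves are within distance 4 of their whole component.

In each case $n=N^{1+o(1)}$, and the reduction can generate the noise itself. ∎

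## 9 Conclusions and Open Problems.

The worst-case instances for the diameter and the radius are fragile. Under arbitrarily weak constant noise, a polylogarithmic set of vertices determines every eccentricity, whatever the original graph was.

The main remaining question is whether the diameter can be *certified* in near-linear time in this model. We have only proved a truly subquadratic bound. It would also be useful to determine how the exponent $C$ depends on the noise, and how fast the noise may vanish with $n$. Finally, our results do not cover directed graphs, closeness centrality or distance oracles.

## A The Properties Hold in Perturbed Graphs: Formal Proof.

Throughout, $n$ is large, and $c,C$ are positive constants that may change from line to line.

### A.1 Exploring a Neighborhood.

Each edge of $G$ has a *deletion coin*, and each pair of vertices has an *insertion coin*. Thus pairs are edges of $H$ independently, each with probability in $[q/n,1)$. In particular,
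$$\text{adding an absent edge to a graph multiplies its probability by at least }q/n.\tag{1}$$

Fix a vertex $u$, and write $S_i,B_i$ for $S_i(u),B_i(u)$. Let $N_i$ be the set of vertices outside $B_i$ that are adjacent *in $G$* to $S_i$. The *width* at time $i$ is
$$w_i=|S_i|+|N_i|.$$
Let $\mathcal F_i$ be the information in the coins of all pairs that meet $B_{i-1}$. It determines $S_j$ and $N_j$ for $j\le i$. Given $\mathcal F_i$, all other coins are still independent, with their original laws.

We call $u$ *$i$-thin* if $0<w_j<\log^7n$ for all $0\le j\le i$. Every vertex is $(-1)$-thin. All times considered below are at most $\sqrt n$. For an $i$-thin vertex, the set $\bigcup_{j\le i}(S_j\cup N_j)$ therefore has size $o(n/\log n)$. This set contains both ends of every edge of $G$ that meets $B_i$.

### A.2 Big Neighborhoods.

Since $q(1-p)/p>1$, we can fix an integer $K$ and a real $\mu$ such that
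$$1<\mu<\mu_0:=q\sum_{j=1}^K(1-p)^j.$$
Put $\ell=3K+1$ and $\rho=(1-p)/2$.

Root a spanning tree of $G$, and partition its edges into subtrees with between $K$ and $3K$ edges, called *pieces*. To do so, repeatedly take a deepest vertex with at least $K$ remaining edges below it. Each of its branches has at most $K$ edges, so some of them together have between $K$ and $2K$ edges. Remove these as a piece. At the end, add the leftover edges to the last piece.

A piece *owns* the lower endpoints of its edges, that is, all its vertices except the top one. Each non-root vertex has exactly one owner.

For $y$ owned by a piece $P$, let $R(y)$ be the set of vertices owned by $P$ that are joined to $y$ by undeleted edges of $P$. Grow a subtree of $P$ from $y$, one vertex at a time. The $j$-th added vertex is joined to $y$ with probability at least $(1-p)^j$. Counting $y$ and discarding the top vertex, we get
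$$q\,\mathbb E|R(y)|\ge\mu_0.$$

**Lemma A.1.** *There is a constant $\delta>0$ with the following property. Let $\emptyset\ne A\subseteq Z$, with $|Z|\le n/\log n$. Fix arbitrarily the deletion coins of the edges inside $Z$, and the insertion coins of the pairs meeting $Z\setminus A$. With probability at least $1-Ce^{-c|A|}$, for every $j\ge1$ with $\mu^j|A|\le\delta n$, at least $\mu^j|A|$ vertices outside $Z$ are within distance $\ell j$ of $A$.*

*Proof.* A piece is *fresh* if it owns no vertex of $Z$ and has not yet been entered by the process below. No edge of a fresh piece lies inside $Z$, so its deletion coins are unexposed.

Let $A_0=A$. Given $A_j$ of size $k\le\delta n$, go through the fresh pieces one at a time. For each piece, expose the insertion coins between $A_j$ and the vertices it owns. If one of them succeeds, let $y$ be the first such vertex in a fixed order, *enter* the piece, and collect $R(y)$. Stop once at least $\mu k$ vertices have been collected. They form $A_{j+1}$, which has size at most $\mu k+3K$ and lies within distance $\ell$ of $A_j$.

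These insertion coins are new, since each one exposed earlier has an endpoint in $(Z\setminus A)\cup A_0\cup\dots\cup A_{j-1}$.

Every entered piece contributes a vertex, and the sizes $|A_j|$ grow geometrically. So the fresh pieces always own $(1-O(\delta))n$ vertices. Each of these is the vertex $y$ of its piece with probability at least
$$\big(1-(1-q/n)^k\big)(1-q/n)^{3Kk}\ge(1-O(\delta))\,qk/n.$$
Without the stopping rule, the contributions of the fresh pieces would be independent, bounded by $3K$, and of total mean at least $(1-O(\delta))\mu_0k$. For small $\delta$, this mean is at least $(\mu+\mu_0)k/2$. By the Chernoff bound, the step fails with probability at most $e^{-ck}$.

We continue until $|A_j|>\delta n$. The total failure probability is at most $\sum_je^{-c\mu^j|A|}\le Ce^{-c|A|}$. ∎

**Lemma A.2.** *Let $u$ be $(i-1)$-thin, and let $1\le w\le\min(w_i,\log^7n)$ be an integer. Given $\mathcal F_i$, with probability at least $1-Ce^{-cw}$,*
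$$|B_{i+1+\ell j}\setminus B_{i-1}|\ge\rho\mu^jw\qquad\text{for every }j\ge1\text{ with }\mu^jw\le\delta n.$$

*Proof.* Choose $X\subseteq S_i\cup N_i$ of size $w$. For each vertex of $X\cap N_i$, choose an edge of $G$ joining it to $S_i$, and expose its deletion coin. Let $A$ consist of $X\cap S_i$ and of the vertices whose chosen edge survives. Then $A\subseteq B_{i+1}$, and $|A|\ge\rho w$ with probability at least $1-e^{-cw}$.

Let $Z$ consist of $X$, the ends of the chosen edges, and $\bigcup_{j<i}(S_j\cup N_j)$. All exposed deletion coins lie inside $Z$. All exposed insertion coins meet $B_{i-1}\subseteq Z\setminus A$. Now apply Lemma A.1. ∎

### A.3 Small Neighborhoods.

We first show that a narrow exploration can be prolonged and then closed off, at a constant cost per step.

**Lemma A.3.** *There is a constant $\eta\in(0,1/2]$ with the following property. For every constant $\kappa$ there is $c_\kappa>0$ such that, if $u$ is $i$-thin and $w_i\le\kappa$, then for $t\ge0$,*
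$$\mathbb P\big(u\text{ is }(i+t)\text{-thin and }S_{i+t+1}=\emptyset\mid\mathcal F_i\big)\ge c_\kappa\eta^t.$$

*Proof.* Suppose that $u$ is $j$-thin and $w_j\le k$. At most $k^2$ edges of $G$ join $S_j$ to vertices outside $B_j$. So $S_{j+1}=\emptyset$ with conditional probability at least
$$\pi(k):=p^{k^2}e^{-2qk}.$$
At least $n/(2d)$ vertices outside $B_j$ have degree at most $d$ in $G$. By (1), $S_{j+1}$ consists of exactly one of them with probability at least $q\pi(k)/(2d)$. In that case $w_{j+1}\le d+1$.

Apply this once with $k=\kappa$ and then repeatedly with $k=d+1$. We can take $\eta=\min\{1/2,\ q\pi(d+1)/(2d)\}$. ∎

It is essential that $\eta$ does not depend on $\kappa$. We now choose $\kappa$ so large that staying wide but thin costs more per step than staying narrow.

**Lemma A.4.** *There is a constant $\kappa\ge d+1$ such that, if $u$ is $i$-thin, the following hold given $\mathcal F_i$.*

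1. *$u$ is $(i+t)$-thin with probability at most $e^{-ct}\log^Cn$.*
2. *$u$ is $(i+t)$-thin and $w_i,\dots,w_{i+t}>\kappa$ with probability at most $(\eta/2)^t\log^Cn$.*

*Proof.* Fix $j_0$ with $\rho\mu^{j_0}\ge2(\ell j_0+2)$, and let $g=\ell j_0+1$. Suppose that $u$ is $j$-thin, with $w_j=w$. By Lemma A.2, except with probability $C_0e^{-c_0w}$, the layers $S_j,\dots,S_{j+g}$ contain at least $2w(g+1)$ vertices in total. Since $|S_j|\le w$, one of the widths $w_{j+1},\dots,w_{j+g}$ is then at least $2w$.

Let $\zeta=(\eta/2)^g$. Choose $\theta\ge1$ with $2^{-\theta}\le\zeta/2$. Then choose $\kappa\ge d+1$ such that $C_0e^{-c_0w}w^\theta\le\zeta/2$ for all $w>\kappa$. Define
$$\varphi(w)=\max(w,\kappa)^{-\theta}.$$
From a time $j$ at which $u$ is thin, we move to a stopping time $j'\le j+g$ as follows.

- If $w_j>\kappa$, let $j'$ be the first time in $(j,j+g]$ with width at least $2w_j$, or $j+g$ if there is none. Then
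$$\mathbb E[\varphi(w_{j'})\mid\mathcal F_j]\le2^{-\theta}\varphi(w_j)+C_0e^{-c_0w_j}\le\zeta\varphi(w_j).$$
- If $w_j\le\kappa$, let $j'=j+1$. With probability at least some constant $\sigma>0$, a fixed vertex of $S_j$ has at least $2\kappa$ inserted edges leaving $B_j$. Since $\varphi(w_j)$ is the maximum of $\varphi$,
$$\mathbb E[\varphi(w_{j'})\mid\mathcal F_j]\le(1-\sigma/2)\varphi(w_j).$$

Make $k=\lfloor t/g\rfloor$ moves from time $i$, and assign value 0 if thinness fails. The expected final value of $\varphi$ is at most $\max(\zeta,1-\sigma/2)^k$. If $u$ is still thin, that value is at least $\log^{-7\theta}n$. Markov's inequality gives part 1.

For part 2, also assign value 0 if a width is at most $\kappa$. Only moves of the first kind occur, so the expectation is at most $\zeta^k\le(\eta/2)^{t-g}$. ∎

We can now compare slow vertices with small components. Define
$$a_t=\sum_u\mathbb P(u\text{ is }t\text{-thin}),\qquad b_t=\sum_u\mathbb P(u\text{ is }t\text{-thin and }S_{t+1}(u)=\emptyset).$$

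**Lemma A.5.** *For $t,r\ge0$, we have $b_t\ge cn\eta^t$ and $a_t\le\eta^{-r}\,b_{t+r}\log^Cn$.*

*Proof.* Let $x_i=\sum_u\mathbb P(u\text{ is }i\text{-thin and }w_i\le\kappa)$. Lemma A.3 gives
$$b_{t+r}\ge c\,x_i\,\eta^{t+r-i}\qquad(0\le i\le t).\tag{2}$$
Vertices of degree at most $d$ in $G$ have $w_0\le\kappa$, so $x_0\ge n/d$. This proves the first claim.

For the second, classify the $t$-thin vertices by the last time $i\le t$ at which $w_i\le\kappa$, if there is one. Apply Lemma A.4(2) from time $i+1$, or from time 0 if there is no such $i$. We obtain
$$a_t\le\log^Cn\,\Big(n(\eta/2)^t+\sum_{i=0}^tx_i(\eta/2)^{t-i}\Big).$$
Substitute (2) and $n\le dx_0$. The powers of $\eta$ combine to $\eta^{-r}$, and $\sum_i2^{-(t-i)}\le2$. ∎

### A.4 The Critical Depth.

Let $L$ be the largest integer such that $b_0,\dots,b_L\ge\log^{20}n$. By Lemmas A.4 and A.5,
$$cn\eta^t\le b_t\le a_t\le ne^{-ct}\log^Cn,\tag{3}$$
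so $L=\Theta(\log n)$. Since $b_{L+1}<\log^{20}n$, the same lemmas give
$$a_{L-t}\le\eta^{-t}\log^Cn\quad(0\le t\le L),\qquad a_{L+t}\le e^{-ct}\log^Cn\quad(t\ge0).\tag{4}$$

**Lemma A.6.** *A.a.s., at least $\log^3n$ components of $H$ have at most $\log^9n$ vertices and contain a vertex of eccentricity exactly $L$.*

*Proof.* Let $Y$ count the $L$-thin vertices with $S_{L+1}=\emptyset$, so that $\mathbb EY=b_L$. Put $k=\log^9n$. If $u$ is counted, then it has eccentricity $L$. Moreover, its component $U$, together with the neighbors of $U$ in $G$, has at most $k$ vertices.

We bound $\mathbb EY^2$. For each counted $u$, at most $k^2$ counted vertices $u'$ have a component that meets $U$ or is adjacent to it in $G$. These pairs contribute at most $k^2b_L$.

For the remaining pairs, fix disjoint sets $U,U'$ with no edge of $G$ between them. Consider the event that $u$ is counted and has component $U$. It consists of a condition on the edges inside $U$, and the absence of edges leaving $U$. The corresponding event for $(u',U')$ shares with it only the absence of edges between $U$ and $U'$. So the joint probability is at most $(1-q/n)^{-k^2}=1+o(1)$ times the product.

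Hence $\mathrm{Var}\,Y\le k^2b_L+o(b_L^2)=o(b_L^2)$. A.a.s. $Y\ge b_L/2$, and the counted vertices lie in at least $b_L/(2k)\ge\log^3n$ components. ∎

### A.5 Distances.

**Lemma A.7.** *A.a.s., $\mathrm{dist}(u,v)\le f(v)+h(u)+1$ whenever $h(u)$ and $f(v)$ are finite.*

*Proof.* Fix $u,v$. Explore from $u$ until time $h=h(u)$, and put $X=B_h(u)$. We may assume that $v\notin X$. Next expose $H-X$. Let $T$ be the smallest ball around $v$ in $H-X$ with at least $n/\log n$ vertices, if one exists.

The pairs between $S_h(u)$ and $T$ are still unexposed. The probability that $T$ exists and none of them is an edge is at most
$$(1-q/n)^{n\log^2n}\le e^{-q\log^2n}.$$
By a union bound, a.a.s. this happens for no pair $u,v$.

If $B_{f(v)}(v)$ meets $X$, then $\mathrm{dist}(u,v)\le f(v)+h$. Otherwise, the balls around $v$ in $H$ and in $H-X$ agree up to radius $f(v)$. Then $T=B_{f(v)}(v)$, and an edge between $S_h(u)$ and $T$ gives the claim. ∎

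**Lemma A.8.** *A.a.s., every vertex $v$ whose component has at least $2n/\log n$ vertices satisfies $\mathrm{ecc}(v)\ge f(v)+L+1$.*

*Proof.* Fix $v$, and let $k=\lceil\log^3n\rceil$. Let $\mathcal D$ be the set of graphs in which:

- the component of $v$ has at least $2n/\log n$ vertices;
- $\mathrm{ecc}(v)\le f(v)+L$;
- at least $k$ other components contain a vertex of eccentricity $L$.

By Lemma A.6 and a union bound, it suffices to prove that $\mathbb P(\mathcal D)=o(1/n)$.

For each $H\in\mathcal D$, fix $k$ such components, and a vertex $r_j$ of eccentricity $L$ in the $j$-th. The component of $v$ has at least $n/\log n$ vertices at distance at least $f(v)$ from $v$. Independently for each $j$, either do nothing, or add an edge from $r_j$ to one of these vertices. By (1), the graphs $H'$ obtained in this way have total probability at least
$$\mathbb P(H)\,(1+q/\log n)^k.$$

We claim that $H'$ determines $H$. Distances from $v$ within its original component are unchanged. All newly attached vertices are at distance more than $f(v)$, so $f(v)$ is unchanged too. The original vertices are within distance $f(v)+L$ of $v$, while each attached component contains a vertex farther than that.

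Thus, as long as $\mathrm{ecc}(v)>f(v)+L$, a vertex $z$ farthest from $v$ lies in an attached component, at distance exactly $L$ from its $r_j$. The $(L+1)$-st edge of any shortest path from $z$ to $v$ is the edge that was added. Remove it and repeat. The process stops exactly at $H$, which proves the claim.

Different graphs in $\mathcal D$ therefore produce disjoint families of graphs $H'$. Summing over $\mathcal D$,
$$\mathbb P(\mathcal D)\le(1+q/\log n)^{-k}=e^{-\Omega(\log^2n)}.\qquad∎$$

### A.6 Proof of Theorem 3.1.

By (3), we can fix $t_1=O(\log n)$ with $a_{t_1}=o(1)$. A.a.s., the conclusions of Lemmas A.7 and A.8 hold, together with the following three events.

- **(E1)** No vertex is $t_1$-thin.
- **(E2)** Whenever $u$ is $(i-1)$-thin and $w_i\ge\log^7n$, with $i\le t_1$, the conclusion of Lemma A.2 holds with $w=\lfloor\log^7n\rfloor$. This follows from a union bound over $u$ and $i$.
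- **(E3)** Every vertex of degree at least $\log^2n$ in $G$ keeps at least a fraction $\rho$ of its edges. This follows from the Chernoff bound.

Suppose that $S_i\neq\emptyset$ and that $S_{i-1},S_i,S_{i+1}$ each have fewer than $\log^3n$ vertices. By (E3), the vertices of $S_i$ have degree $O(\log^3n)$ in $G$, so $w_i<\log^7n$. Consequently,
$$\text{if }h(u)\ge r\text{ and }S_{r-2}(u)\ne\emptyset,\text{ then }u\text{ is }(r-2)\text{-thin.}\tag{5}$$

*Components.* By (E1), the exploration from any vertex either dies while it is thin, or reaches width $\log^7n$ by time $t_1$. In the first case its component has at most $\log^9n$ vertices. In the second, it has at least $\rho\delta n/\mu$ vertices, by (E2).

Apply Lemma A.1 with $A=Z$ a fixed set of $\lceil\log^2n\rceil$ vertices. A.a.s., linearly many vertices are connected to $A$, so some component has linear size.

In any component of linear size, $f$ is finite. So is $h$: otherwise all layers would have fewer than $\log^3n$ vertices, $S_{t_1}$ would be nonempty, and (5) would contradict (E1). Lemma A.7 now shows that there is only one such component $\Gamma$.

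*Properties 1 and 2.* These are Lemmas A.7 and A.8.

*Property 3.* By (5), every vertex of $\Gamma$ with delay at least $r$ is $(r-2)$-thin. The expected number of $(r-2)$-thin vertices is $a_{r-2}$. Let $\lambda$ be a sufficiently large constant times $\log\log n$, rounded up. By (3) and (4),
$$a_{L+\lambda-1}=o(1),\qquad a_{\lambda-1}\le n/\log^2n,\qquad a_{L-t-2}\le\eta^{-t-2}\log^Cn.$$
All three claims follow from Markov's inequality. For the last one, we allow an extra factor $\log^2n$ and take a union bound over the $O(\log n)$ values of $t$.

*Property 4.* We may assume that $\gamma$ is small. Let $i_0=\lfloor(\gamma/2)\log n\rfloor\le t_1$. By (3) and Markov's inequality, a.a.s. at most $n^{1-\varepsilon}$ vertices are $i_0$-thin, for some $\varepsilon>0$.

Every other vertex of $\Gamma$ first reaches width $\log^7n$ at some time $i\le i_0$. Apply (E2) with $j=\lfloor(i_0-1)/\ell\rfloor$. Since $i+1+\ell j\le\gamma\log n$, this vertex has at least $\rho\min(\mu^j,\delta n/\mu)$ vertices within distance $\gamma\log n$. After decreasing $\varepsilon$, this is at least $n^\varepsilon$. ∎
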